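# The Sine-Gordon Vortex with $N$ Domain Walls: Connection Formulae and the Exact Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The connection problem for vortex solutions of the elliptic sine-Gordon equation, $\Delta u=\sin u$, is solved for every winding number $N\geq1$. It is proved that, for any $N$ distinct wall directions and any strength of a logarithmic source at the core, there is exactly one solution of finite renormalised energy. The positions of its walls, its phase at the core and its energy are obtained in closed form from the monodromy data of an associated $2\times2$ linear system. The energy is shown to equal the classical limit of the formula conjectured by Lukyanov and Zamolodchikov in 2001 for the normalised form factors of soliton-creating operators.

**2020 Mathematics Subject Classification.** 34M40, 35J61, 35Q51, 37K15, 81T40

**Key Words.** Sine-Gordon equation, vortices, monodromy data, renormalised energy

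## 1 Introduction

This section has five parts: (i) Subsection 1.1 states the problem; (ii) Subsection 1.2 gives its variational formulation; (iii) Subsection 1.3 recalls the Lax pair; (iv) Subsection 1.4 defines the monodromy data; and (v) Subsection 1.5 describes the plan of the paper.

### 1.1 The Elliptic Sine-Gordon Equation and its Vortices

The equation
$$\Delta u=\sin u\tag{1.1}$$
has the vacuum solutions $2\pi j$, $j\in\mathbb Z$, and the domain wall
$$K(y):=4\arctan e^y,\qquad K'=2\sin(K/2)=2\operatorname{sech}y,\qquad \textstyle\int_{\mathbb R}(K')^2dy=8.$$
Let $(r,\varphi)$ be polar co-ordinates, with $\varphi\in\mathbb R$. A vortex of winding number $N\ge1$ satisfies $u(r,\varphi+2\pi)=u(r,\varphi)+2\pi N$ and
$$u=N\varphi+b\ln r+c+o(1),\qquad r\to0.$$
At infinity, the winding is carried by $N$ straight walls. The $j$th wall has a direction $\varphi_j$, and it lies at a signed distance $d_j$ from the ray $\varphi=\varphi_j$. Such solutions describe a vortex in an easy-plane magnet with in-plane anisotropy, or a string to which $N$ domain walls are attached. The *connection problem* is to find the offsets $d_j$, the phase $c$ and the energy in terms of $b$ and the directions.

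For $N=4$ and $b=0$ there are elementary solutions, the first of which is due to Hudák [11] (see also [19]). Borisov and Kiseliev [4, 5] applied the inverse scattering transform to solutions with vortex singularities. Liu and Wei [14] classified the solutions of finite Morse index that have no singularity. The radial case $N=0$ belongs to the theory of the third Painlevé equation [8, 18]. We are not aware of an earlier existence and uniqueness theorem, or of an evaluation of the energy, for general $N$.

The energy is the subject of a prediction from quantum field theory. Lukyanov and Zamolodchikov [16] conjectured an exact formula for the $N$-soliton form factor of the operator that creates topological charge $N$, and its normalisation constant is the main content of their proposal. As the coupling $\beta$ tends to zero, this form factor should behave like $\exp(-E/8\pi\beta^2)$, with $E$ the renormalised energy of the vortex. The present work solves the connection problem and proves that $E$ has the predicted value. Further references are collected in Appendix D.

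### 1.2 Variational Structure and the Renormalised Energy

Let $\mathscr P$ be the open convex set of points $p=(\varphi_1,\dots,\varphi_N,b)\in\mathbb R^{N+1}$ with $\varphi_1<\dots<\varphi_N<\varphi_1+2\pi$, and set $\varphi_{j+N}:=\varphi_j+2\pi$. Write
$$\mathfrak e(u):=\tfrac12|\nabla u|^2+1-\cos u,\qquad B(t):=\int_0^t2|\sin(s/2)|\,ds.$$
Denote by $\mathscr A(p)$ the set of functions $u=N\varphi+b\ln r+v$, with $v\in H^1_{\rm loc}(\mathbb R^2)$, that satisfy two conditions:

(a) the quantity
$$\mathcal D(u):=\int_{r<1}\Big(\tfrac12|\nabla v|^2+1-\cos u\Big)+\frac12\int_{r>1}\Big(u_r^2+\Big(\frac{u_\varphi}r-2\Big|\sin\frac u2\Big|\Big)^2\Big)$$
is finite;

(b) as $r\to\infty$, $B(u(r,\cdot))$ converges in $L^1_{\rm loc}$ to the step function equal to $8j$ on $(\varphi_j,\varphi_{j+1})$.

The *renormalised energy* and its infimum are
$$\mathcal E(u):=\mathcal D(u)+b\int_0^{2\pi}v(1,\varphi)\,d\varphi-8N,\qquad E(p):=\inf_{\mathscr A(p)}\mathcal E.$$
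Since $B(u)$ increases by $8N$ around each circle, expanding the squares shows that, for $v\in C^1$,
$$\mathcal E(u)=\lim_{\substack{\epsilon\to0\\R\to\infty}}\Big(\int_{\epsilon<r<R}\mathfrak e(u)-\pi(N^2+b^2)\ln\frac1\epsilon-8NR\Big)+2\pi b\,v(0).\tag{1.2}$$
A *vortex with data $p$* is a function $u\in\mathscr A(p)$ such that $\Delta v=\sin u$ on $\mathbb R^2$. For a vortex, $v\in C^1(\mathbb R^2)$ and $c=v(0)$.

The next three propositions are proved in Appendix A. Throughout, $\delta$ denotes a small positive constant that may change from line to line.

**Proposition 1.2.1.** *The set $\mathscr A(p)$ is non-empty. Let $p_n\to p$ in $\mathscr P$, and let $u_n\in\mathscr A(p_n)$ have $\mathcal E(u_n)$ bounded above. Then a subsequence of $v_n$ converges weakly in $H^1_{\rm loc}$, the corresponding limit $u$ belongs to $\mathscr A(p)$, and $\mathcal E(u)\le\liminf\mathcal E(u_n)$.*

**Proposition 1.2.2.** *Let $u$ be a vortex with data $p$. Then $u-2\pi j$ decays exponentially on each closed subsector of $\varphi_j<\varphi<\varphi_{j+1}$. Moreover, there exist $d_j\in\mathbb R$ and $\kappa>0$ such that, with $x+iy=re^{i(\varphi-\varphi_j)}$,*
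$$u=2\pi(j-1)+K(y-d_j)+O(e^{-\delta x}),\qquad|y|\le\kappa x,\quad x\to\infty.\tag{1.3}$$
*Both estimates may be differentiated once.*

**Proposition 1.2.3.** *For each $p\in\mathscr P$ there is exactly one vortex with data $p$, and it minimises $\mathcal E$ on $\mathscr A(p)$.*

### 1.3 The Lax Pair

For $\theta\in\mathbb C$, equation (1.1) is the compatibility condition of $\Psi_x=U\Psi$ and $\Psi_y=V\Psi$, where
$$U=\frac14\begin{pmatrix}-u_y&2\cos(\theta-\frac u2)\\2\cos(\theta+\frac u2)&u_y\end{pmatrix},\qquad V=\frac14\begin{pmatrix}u_x&2\sin(\theta-\frac u2)\\2\sin(\theta+\frac u2)&-u_x\end{pmatrix}.\tag{1.4}$$
Indeed, $U_y-V_x+[U,V]=\frac14(\sin u-\Delta u)\sigma_3$, where $\sigma_1,\sigma_3$ denote the usual Pauli matrices. A rotation of the axes through an angle $\omega$ replaces $\theta$ by $\theta-\omega$. In particular,
$$\Psi_r=\frac14\begin{pmatrix}-u_\varphi/r&2\cos(\theta-\varphi-\frac u2)\\2\cos(\theta-\varphi+\frac u2)&u_\varphi/r\end{pmatrix}\Psi,\tag{1.5}$$
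$$\Psi_\varphi=\frac r4\begin{pmatrix}u_r&2\sin(\theta-\varphi-\frac u2)\\2\sin(\theta-\varphi+\frac u2)&-u_r\end{pmatrix}\Psi.\tag{1.6}$$
Each of the changes $u\to u+2\pi$ and $\theta\to\theta+\pi$ conjugates the system by $J:=\operatorname{diag}(-1,1)$.

### 1.4 The Canonical Solution and the Monodromy Data

In this subsection, $u$ solves (1.1) in a sector and has the form $u=\nu\varphi+b\ln r+v$. Here $\nu\ge0$ is real, $v$ is $C^1$ up to the vertex, and $c:=v(0)$.

**Proposition 1.4.1.** *The system (1.4) has a unique solution such that*
$$\psi=r^{\nu/4}e^{-b\varphi/4}\big((0,1)^T+O(r)\big),\qquad r\to0.$$
*It is entire in $\theta$ and real for real $\theta$, and $\psi(\theta+\pi)=J\psi(\theta)$.*

*Proof.* For $X:=r^{-\nu/4}e^{b\varphi/4}\psi$, equation (1.5) reads $X_r=-\frac\nu{2r}\operatorname{diag}(1,0)X+\mathsf MX$, with $\mathsf M$ bounded near $r=0$. On a given ray, the normalisation is therefore equivalent to the Volterra equation
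$$X(r)=(0,1)^T+\int_0^r\operatorname{diag}\big((s/r)^{\nu/2},1\big)\,\mathsf M(s)X(s)\,ds.\tag{1.7}$$
Solve (1.7) on one ray, and extend the solution to the sector by compatibility. By (1.6), $X_\varphi=(\frac b2\operatorname{diag}(1,0)+O(r))X$, so the normalisation holds on every ray. The other assertions follow from (1.7) and uniqueness. $\square$

**Proposition 1.4.2.** *Suppose that $u-2\pi j$ and $\nabla u$ decay exponentially on the closed subsectors of $\varphi'<\varphi<\varphi''$. Then there is a function $Q$, analytic for $\varphi'-\frac\pi2<\operatorname{Re}\theta<\varphi''+\frac\pi2$, such that*
$$\lim_{r\to\infty}e^{-\frac r2\cos(\theta-\varphi)}\psi=Q(\theta)\big((-1)^j,1\big)^T\qquad\text{if }\varphi'<\varphi<\varphi'',\ |\operatorname{Re}\theta-\varphi|<\tfrac\pi2.\tag{1.8}$$

*Proof.* Put $k:=\frac12\cos(\theta-\varphi)$, so that $\operatorname{Re}k>0$. The matrix in (1.5) is $(-1)^jk\sigma_1$ plus an exponentially decaying term. By variation of constants, $e^{-kr}\psi$ converges to a multiple of $((-1)^j,1)^T$, locally uniformly in $(\theta,\varphi)$. By (1.6), the $\varphi$-derivative of $e^{-kr}((-1)^j\psi_1+\psi_2)$ tends to zero locally uniformly. Hence the multiple does not depend on $\varphi$. $\square$

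For a vortex, $\nu=N$, and $Q_j$ denotes the connection coefficient of the sector $(\varphi_j,\varphi_{j+1})$. The functions $Q_j$ are the *monodromy data*. By uniqueness, $\psi(r,\varphi+2\pi)=e^{-\pi b/2}J^N\psi(r,\varphi)$, which gives the *cyclic relation*
$$Q_{j+N}(\theta+2\pi)=e^{-\pi b/2}Q_j(\theta).\tag{1.9}$$

### 1.5 Organisation of the Paper

The results are stated in Section 2. In Section 3, the monodromy data are computed exactly, first for the vortex and then for an auxiliary Dirichlet problem in a wedge. In Section 4, the offsets and the core phase are recovered from these data. They determine the gradient of $E$, and the wedge problem supplies the constant of integration. Appendices A and B contain the elliptic estimates, and Appendix C contains the comparison with [16].

## 2 Summary of Results

For $0<\omega<2\pi$ and $\operatorname{Re}z>-\frac12$, define
$$D(\omega):=\frac1\pi\int_\omega^\pi\frac{\pi-t}{\sin t}\,dt,\qquad W(\omega):=4\pi\int_0^\infty\frac{\sinh^2((1-\omega/\pi)t)}{t^2\cosh^2t}\,dt,$$
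$$\Lambda(z):=\ln\frac{8^z\,\Gamma(z+\frac12)}{\sqrt{2\pi}},$$
where $\Lambda$ is real on the real axis. The integral $\int_0^\infty\cosh(2at)\operatorname{sech}^2t\,dt=\pi a/\sin\pi a$ shows that
$$W'=-8D,\qquad W(2\pi-\omega)=W(\omega).\tag{2.1}$$

**Theorem 2.1.** *Let $N\ge1$, $p\in\mathscr P$ and $\ell:=(N+ib)/4$. The unique vortex with data $p$ has the offsets and the core phase*
$$d_j=\frac{\pi b}4+\sum_{m=1}^{N-1}D(\varphi_j-\varphi_{j-m}),\tag{2.2}$$
$$c=\sum_{j=1}^N(\pi-\varphi_j)-4\operatorname{Im}\Lambda(\ell).\tag{2.3}$$

**Theorem 2.2.** *The renormalised energy (1.2) of this vortex is*
$$E(p)=32\pi\operatorname{Re}\int_0^\ell\Lambda(z)\,dz-\frac{14\zeta(3)}\pi N(N-2)+\sum_{1\le j<m\le N}W(\varphi_m-\varphi_j)+2\pi b\sum_{j=1}^N(\pi-\varphi_j).\tag{2.4}$$

**Corollary 2.1.** *Let $\mathcal F_N$ be the form factor conjectured in [16] and recalled in (C.1). Take the soliton mass $M=1/(\pi\beta^2)$, the parameter $a=-ib/(4\beta)$ and the rapidities $\theta_j=i(\varphi_j-\frac{3\pi}2)$. Then*
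$$\lim_{\beta\to0}\big(-8\pi\beta^2\ln|\mathcal F_N|\big)=E(p).$$

**Remark 2.1.** For $0<\omega<\frac\pi2$, the elementary vortex
$$u=4\arg\big(\cos\omega\,\sinh(x\sin\omega)+i\sin\omega\,\sinh(y\cos\omega)\big)$$
has the directions $\omega$, $\pi-\omega$, $\pi+\omega$, $2\pi-\omega$. By inspection, $c=0$ and $d_1=\ln\cot\omega$. This agrees with Theorem 2.1, because $D(2\omega)+D(\pi+2\omega)=\ln\cot\omega$. For $\omega=\frac\pi4$, formula (2.4) gives $E=32\pi\ln2-16\pi-32\mathsf G$, where $\mathsf G$ is Catalan's constant. $\blacksquare$

**Remark 2.2.** The function $W$ is strictly convex, and for each $m$ the numbers $\varphi_{j+m}-\varphi_j$, $1\le j\le N$, have mean $2\pi m/N$. Hence, for $b=0$, the energy is least exactly when the walls are equally spaced. $\blacksquare$

**Remark 2.3.** Corollary 2.1 concerns the classical limit only. The conjecture of [16] at $\beta>0$ is neither used nor proved here. $\blacksquare$

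## 3 Solution of the Direct Problem of Monodromy Theory

The connection coefficients are determined by two things: their growth as $\operatorname{Im}\theta\to\infty$, which is fixed by the core, and their change across a wall. These are found in Subsections 3.1 and 3.2, and are combined in Subsections 3.3 and 3.4.

### 3.1 Bessel Approximation Near the Core

**Lemma 3.1.1.** *In the setting of Proposition 1.4.2, let $\ell:=(\nu+ib)/4$. As $\operatorname{Im}\theta\to+\infty$, uniformly for $\varphi'\le\operatorname{Re}\theta\le\varphi''$,*
$$Q(\theta)=2^{-1/2}\exp\Big(\Lambda(\ell)+i\ell\theta+\frac i4(c-2\pi j)\Big)(1+o(1)).\tag{3.1}$$

*Proof.* It suffices to fix a ray $\varphi\in(\varphi',\varphi'')$ and to consider $|\operatorname{Re}\theta-\varphi|\le\frac\pi3$. Then $k=\frac12\cos(\theta-\varphi)\sim\frac14e^{-i(\theta-\varphi)}$, and $\operatorname{Re}k\ge|k|/3$. The vector $\Phi:=e^{-iu\sigma_3/4}\psi$ satisfies
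$$\Phi_r=\big(k\sigma_1-q\sigma_3+O(|k|^{-1}e^{-\delta r})\big)\Phi,\qquad q:=\tfrac14(u_\varphi/r+iu_r).$$
Here $q=\ell/r+O(1)$ near $r=0$, and $|q|\le C/r$ for all $r$. As $r\to0$, one has $\Phi\sim e^{i\ell\varphi+ic/4}r^\ell(0,1)^T$.

Fix a large number $L$, and put $r_0:=L/|k|$. On $(0,r_0]$, the vector $r^{-\ell}\Phi$ solves an equation of the form (1.7), with $(s/r)^{2\ell}$ in place of $(s/r)^{\nu/2}$ and with $\mathsf M=k\sigma_1+O(1)$. Without the $O(1)$ term, this equation is solved by modified Bessel functions. Gronwall's inequality thus gives, with $z=kr_0$ and for fixed $L$,
$$\Phi(r_0)=e^{i\ell\varphi+ic/4}k^{-\ell}\,2^{\ell-\frac12}\Gamma(\ell+\tfrac12)\Big(\sqrt z\,\big(I_{\ell+\frac12}(z),I_{\ell-\frac12}(z)\big)^T+O(|k|^{-1})\Big).$$
Set $f:=\frac12(\Phi_1+\Phi_2)$ and $w:=(\Phi_2-\Phi_1)/(\Phi_1+\Phi_2)$. For $|k|$ large enough, depending on $L$, it follows that
$$e^{-kr_0}f(r_0)=e^{i\ell\varphi+ic/4}k^{-\ell}\,\frac{2^{\ell-1}\Gamma(\ell+\frac12)}{\sqrt\pi}\big(1+O(L^{-1})\big),\qquad w(r_0)=O(L^{-1}).$$

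For $r\ge r_0$, and as long as $|w|\le1$, one has $w_r=-2kw+O(1/r)$. Integration gives $|w|\le C/(|k|r)$, with $C$ independent of $L$. For large $L$, this bound therefore persists for all $r\ge r_0$. Consequently
$$\partial_r\ln(e^{-kr}f)=qw+O(|k|^{-1}e^{-\delta r})$$
has integral $O(L^{-1})+O(|k|^{-1})$ over $[r_0,\infty)$. Finally, $e^{-kr}f\to e^{i\pi j/2}Q$ as $r\to\infty$, and $k^{-\ell}\sim4^\ell e^{i\ell(\theta-\varphi)}$. Letting first $|k|\to\infty$ and then $L\to\infty$ proves (3.1). $\square$

### 3.2 Matching Across a Wall

In this subsection, the positive $x$-axis points along the wall, and $t$ denotes the spectral parameter referred to these axes. Put $\tau:=\frac\pi4+\frac t2$.

**Lemma 3.2.1.** *Let $u-K(y-d)$ and its gradient be $O(e^{-\delta x})$ for $-\kappa x\le y\le\kappa'x$, where $\kappa>0$ and $\kappa'\ge0$. Let $t\in i\mathbb R$, and let $\Psi$ be a solution of (1.4) such that $e^{-(x\cos t+y\sin t)/2}\Psi\to Q\,(1,1)^T$ along $y=-\kappa x$. Then, as $x\to\infty$, uniformly in the sector,*
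$$e^{-(x\cos t+y\sin t)/2}\,\Psi=\frac Q{\sin\tau}\begin{pmatrix}\sin(\tau-\frac14K(y-d))\\ \sin(\tau+\frac14K(y-d))\end{pmatrix}+o(1).\tag{3.2}$$

*Proof.* Let $V_K$ be the matrix $V$ for $u=K(y-d)$. The main term of (3.2), multiplied by $e^{(y\sin t)/2}$, solves $\Psi_y=V_K\Psi$. In view of $K'=2\sin(K/2)$, this is the identity
$$\cos(\tau+s)\sin2s+\sin t\,\sin(\tau+s)=\sin(t+2s)\sin(\tau-s)$$
at $s=\pm K/4$. For $t\in i\mathbb R$, the matrix $V_K$ is anti-Hermitian, so its propagator is unitary. On a vertical segment of the sector, $\int\|V-V_K\|\,dy=O(xe^{-\delta x})$, so the propagators of $V$ and $V_K$ differ by $o(1)$. Formula (3.2) holds at the lower end of the segment, and hence on all of it. $\square$

**Lemma 3.2.2.** *The monodromy data of a vortex satisfy*
$$Q_j(\varphi_j+t)=Q_{j-1}(\varphi_j+t)\cot\Big(\frac\pi4+\frac t2\Big),\qquad|\operatorname{Re}t|<\frac\pi2,\tag{3.3}$$
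$$Q_{j-1}\Big(\varphi_j-\frac\pi2\Big)=e^{d_j}\,Q_j\Big(\varphi_j+\frac\pi2\Big).\tag{3.4}$$

*Proof.* Replace $(u,\psi)$ by $(u-2\pi(j-1),J^{j-1}\psi)$. Along $y=\kappa x$, the right-hand side of (3.2) tends to $Q\cot\tau\,(-1,1)^T$. This proves (3.3) for $t\in i\mathbb R$, and analytic continuation gives the general case.

Now take $t=\frac\pi2$, and set $f:=\psi_1+\psi_2$ and $g:=\psi_2-\psi_1$. The system (1.4) becomes
$$f_x=\big(\tfrac14u_y+\tfrac12\sin\tfrac u2\big)g,\qquad g_x=\big(\tfrac14u_y-\tfrac12\sin\tfrac u2\big)f,$$
$$f_y=\tfrac12f\cos\tfrac u2-\tfrac14u_xg,\qquad g_y=-\tfrac12g\cos\tfrac u2-\tfrac14u_xf.$$
On the line $y=d_j$, one has $f_x=O(1)g$ and $g_x=O(e^{-\delta x})f$. Hence $f=O(x)$ there, and $g$ has a limit $g_\infty$. With $Z:=\cosh^{1/2}(y-d_j)$, the $y$-equations read
$$\partial_y\begin{pmatrix}f/Z\\g/Z\end{pmatrix}=\Big(\operatorname{diag}\big(-\tanh(y-d_j),0\big)+O(e^{-\delta x})\Big)\begin{pmatrix}f/Z\\g/Z\end{pmatrix}.$$
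The diagonal term causes no growth as $y$ moves away from $d_j$. Therefore $g/Z\to g_\infty$ uniformly for $|y|\le\kappa x$.

On the ray $y=\kappa x$, formula (1.8) gives $g_\infty=2\sqrt2\,e^{d_j/2}Q_j(\varphi_j+\frac\pi2)$. On the ray $y=-\kappa x$, use $\psi|_{t=\pi/2}=J\psi|_{t=-\pi/2}$. Then (1.8) gives $g_\infty=2\sqrt2\,e^{-d_j/2}Q_{j-1}(\varphi_j-\frac\pi2)$. Equating the two values proves (3.4). $\square$

### 3.3 The Monodromy Data of the Vortex

For $-\frac\pi2<\operatorname{Re}t<\frac{5\pi}2$, define
$$S(t):=S_0\exp\int_\pi^t\frac{s-\pi+\frac\pi2\sin s}{2\pi\cos s}\,ds.\tag{3.5}$$
The singularities at $s=\frac\pi2$ and $s=\frac{3\pi}2$ are removable, so $S$ is analytic and has no zeros. The integrand tends to $i/4$ exponentially fast as $\operatorname{Im}s\to+\infty$, and $S/S_0$ is positive on the line $\operatorname{Re}t=\pi$. One can therefore choose $S_0>0$ so that
$$S(t)\sim e^{i(t-\pi)/4},\qquad\operatorname{Im}t\to+\infty.\tag{3.6}$$
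Comparing logarithmic derivatives, and then the values at $t=\pi$ and at $t=0$ respectively, one finds
$$S(2\pi-t)=S(t),\qquad S(t)=S(t+2\pi)\cot\Big(\frac\pi4+\frac t2\Big).\tag{3.7}$$

**Theorem 3.3.1.** *For the vortex with data $p$,*
$$Q_j(\theta)=C_*\,e^{-b\theta/4}\prod_{m=0}^{N-1}S(\theta-\varphi_{j-m}),\qquad C_*=2^{-1/2}\exp\Big(\Lambda(\ell)+\frac i4\Big(c-\sum_{m=1}^N(\pi-\varphi_m)\Big)\Big),$$
*and the constant $C_*$ is real.*

*Proof.* Divide $Q_j$ by $e^{-b\theta/4}\prod_mS(\theta-\varphi_{j-m})$. By (3.3) and (3.7), the quotients for consecutive values of $j$ agree on the overlap of their strips, so together they define an entire function. It is $2\pi$-periodic by (1.9), and it is real on the real axis. By (3.1) and (3.6), it is bounded as $\operatorname{Im}\theta\to+\infty$, and by conjugation it is also bounded as $\operatorname{Im}\theta\to-\infty$. It is therefore a real constant. Its value is obtained from (3.1) and (3.6) with $j=N$. $\square$

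### 3.4 The Dirichlet Problem in a Wedge

Let $\alpha:=\pi/N$, and let $\Omega$ be the wedge $0<\varphi<\alpha$. Use the co-ordinates $x+iy=re^{i(\varphi-\alpha)}$, so that $y<0$ in $\Omega$. For $0\le A\le\pi$, put $K_A(y):=4\arctan(e^y\tan\frac A4)$. For $A>0$, this is the translate of $K$ that equals $A$ at $y=0$.

**Proposition 3.4.1.** *There are solutions $u_A$ of (1.1) in $\Omega$, with $u_A=0$ on $\varphi=0$ and $u_A=A$ on $\varphi=\alpha$, such that*
$$0\le u_A\le\min\{K_A(y),K(x)\},\qquad K_A(y)-u_A\le16e^{-x/2N},\qquad|u_A-u_{A'}|\le4|A-A'|.\tag{3.8}$$
*With $\nu:=A/\alpha$, the function $u_A-\nu\varphi$ is $C^1$ up to the vertex and vanishes there.*

*Proof.* See Appendix B. $\square$

By elliptic estimates, $\nabla(u_A-K_A)$ decays exponentially in a sector adjacent to the face $\varphi=\alpha$, and $\nabla u_A$ decays exponentially in the rest of $\Omega$. These estimates are uniform in $A$. In particular, the renormalised flux
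$$F(A):=\lim_{\substack{\epsilon\to0\\R\to\infty}}\Big(\int_\epsilon^R\partial_\varphi u_A(r,\alpha)\frac{dr}r-\nu\ln\frac1\epsilon-2R\sin\frac A2\Big)$$
exists.

**Lemma 3.4.1.** *For $|\operatorname{Re}\theta|<\alpha+\frac\pi2$, let*
$$H_A(\theta):=\int_0^\infty\Big(\rho(s)\cosh s\theta-\frac\nu{2\pi s^2}\Big)ds,\qquad\rho(s):=\frac{\sinh\frac{\pi s}2-\sinh\frac{(\pi-A)s}2}{s\sinh\pi s\,\sinh\alpha s}.$$
*Then*
$$\tfrac14F(A)=\Lambda\Big(\frac\nu4\Big)-\frac{\ln2}2+H_A\Big(\alpha+\frac{A-\pi}2\Big)+\ln\Big(2\cos\frac A4\Big).\tag{3.9}$$

*Proof.* Both sides vanish for $A=0$, so let $A>0$. Extend $u=u_A$ to $|\varphi|\le\alpha$ as an odd function of $\varphi$. Subsection 1.4 applies with $b=c=j=0$, and gives a function $Q$ analytic for $|\operatorname{Re}\theta|<\alpha+\frac\pi2$. It is even, because (1.5) is even in $\theta$ on the ray $\varphi=0$.

On the face $\varphi=\alpha$, put $\theta=\alpha+t$. The matrix in (1.5) converges exponentially to a matrix with eigenvalues $\pm\frac12\cos t$. Hence
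$$P(t):=\lim_{r\to\infty}e^{-\frac r2\cos t}\psi_2(r,\alpha)$$
exists and is analytic for $|\operatorname{Re}t|<\frac\pi2$. On this face, the off-diagonal entries in (1.5) are the constants $\frac12\cos(t\mp\frac A2)$. Iterating (1.7) shows that $\psi_2$ depends on them only through their product, so $P$ is even. Lemma 3.2.1 with $\kappa'=0$, followed by analytic continuation, gives
$$P(t)=Q(\alpha+t)\mu(t),\qquad\mu(t):=\frac{\sin(\frac\pi4+\frac t2+\frac A4)}{\sin(\frac\pi4+\frac t2)}.$$
Therefore $Q(t+\alpha)\mu(t)=Q(t-\alpha)\mu(-t)$.

The function $e^{H_A}$ satisfies the same equation. This follows from the classical integral
$$\ln\frac{\sin\frac12(\gamma+t)}{\sin\frac12(\gamma-t)}=2\int_0^\infty\frac{\sinh((\pi-\gamma)s)\sinh st}{s\sinh\pi s}\,ds,$$
taken at $\gamma=\frac\pi2$ and at $\gamma=\frac{\pi+A}2$. Thus $Qe^{-H_A}$ extends to an even, entire, $2\alpha$-periodic function.

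Near $s=0$, one has $\rho(s)=\nu/(2\pi s^2)+O(1)$. For $T>0$, recall that $\int_0^\infty s^{-2}(1-\cos sT)\,ds=\frac{\pi T}2$ and $\int_0^\infty s^{-1}\sin sT\,ds=\frac\pi2$. Together with the Riemann–Lebesgue lemma, these give $H_A(\theta)=i\nu\theta/4+o(1)$ as $\operatorname{Im}\theta\to+\infty$, uniformly for $|\operatorname{Re}\theta|\le\alpha$. Lemma 3.1.1 and Liouville's theorem now yield
$$Q=2^{-1/2}e^{\Lambda(\nu/4)+H_A}.$$

Finally, take $t=\frac12(A-\pi)$. The upper off-diagonal entry in (1.5) then vanishes on the face, so $\psi_1=0$ and $\partial_r\psi_2=u_\varphi\psi_2/(4r)$ there. Since $\cos t=\sin\frac A2$, it follows that $P(t)=e^{F(A)/4}$. Since also $\mu(t)=2\cos\frac A4$, this proves (3.9). $\square$

## 4 The Inverse Problem: Connection Formulae and the Energy

Formula (2.2) follows at once from the monodromy data. By (3.5), the function $\ln S(\omega-\frac\pi2)-\ln S(\omega+\frac\pi2)$ has derivative $(\omega-\pi)/(\pi\sin\omega)$. By (3.7), it vanishes at $\omega=\pi$. It therefore equals $D(\omega)$. Substitute Theorem 3.3.1 into (3.4). The factors $S(\frac{3\pi}2)$ and $S(\frac\pi2)$ cancel, and (2.2) results.

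Formulae (2.3) and (2.4) require two more lemmas.

**Lemma 4.1.** *Let $d_j$ and $c$ belong to the vortex with data $p$. As $h=(\eta_1,\dots,\eta_N,\eta_0)\to0$,*
$$E(p+h)\le E(p)-8\sum_{j=1}^Nd_j\eta_j+2\pi c\,\eta_0+O(|h|^2).\tag{4.1}$$
*Moreover, $E$ and $c$ are continuous on $\mathscr P$.*

*Proof.* We construct a competitor $\tilde u\in\mathscr A(p+h)$ from the vortex $u$, treating the regions $r<1$ and $r>1$ separately.

For $r\le1$, set $\tilde u:=u+\eta_0\ln r$, which leaves $v$ unchanged. By Green's formula, the resulting change in $\mathcal E$ is
$$\eta_0\Big(\int_{r<1}\Delta v\,\ln r+\int_0^{2\pi}v(1,\varphi)\,d\varphi\Big)+O(\eta_0^2)=2\pi c\,\eta_0+O(\eta_0^2).$$

For $r\ge1$, set $\tilde u(r,\varphi+\chi):=u(r,\varphi)$, with $\chi:=\chi_0(r)\sum_j\eta_j\chi_j(\varphi)$. Here $\chi_0$ is smooth, vanishes near $r=1$, and equals $1$ for $r\ge2$. The function $\chi_j$ is smooth and $2\pi$-periodic, equals $1$ near $\varphi_j$, and vanishes near the other wall directions.

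After a change of variables, the change in energy is an integral over the support of $\nabla\chi$, where $\mathfrak e(u)$ decays exponentially. It equals
$$\int_{r>1}\Big(-\chi_ru_ru_\varphi+\chi_\varphi\big(\mathfrak e(u)-r^{-2}u_\varphi^2\big)\Big)+O(|h|^2).$$
Equation (1.1) implies $\partial_r(ru_ru_\varphi)=r\,\partial_\varphi(\mathfrak e(u)-r^{-2}u_\varphi^2)$. Integrating by parts and using (1.3), one finds that the integral equals
$$-\lim_{r\to\infty}\int_0^{2\pi}\chi\,ru_ru_\varphi\,d\varphi=-\sum_j\eta_j\int_{\mathbb R}y\,K'(y-d_j)^2dy=-8\sum_jd_j\eta_j.$$
This proves (4.1).

By (4.1), $E$ is upper semicontinuous, and by Proposition 1.2.1 it is lower semicontinuous. Let $p_n\to p$. By Propositions 1.2.1 and 1.2.3, the functions $v_n$ of the corresponding vortices converge to $v$ weakly in $H^1_{\rm loc}$. Since $|\Delta v_n|\le1$, the convergence is locally uniform, so $v_n(0)\to v(0)$. $\square$

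**Lemma 4.2.** *Let $p_*$ be the point with $b=0$ and $\varphi_j=(2j-1)\pi/N$. Then $c=0$, and*
$$E(p_*)=32\pi\int_0^{N/4}\Lambda(z)\,dz+2\pi N\,T_N,\qquad T_N:=\int_0^\infty\Big(\tanh t\,\coth\frac{2t}N-\frac N2\Big)\frac{dt}{t^2}.\tag{4.2}$$

*Proof.* Extend $u_\pi-N\varphi$ to the plane by repeated odd reflection in the faces. The face values of $u_\pi$ are multiples of $\pi$, so this produces a solution of (1.1). By (3.8) and the gradient estimates, it is the vortex with data $p_*$, and $c=0$. Define
$$\mathcal E_R(A):=\lim_{\epsilon\to0}\Big(\int_{\Omega\cap\{\epsilon<r<R\}}\mathfrak e(u_A)-\frac{A^2}{2\alpha}\ln\frac1\epsilon\Big)-B(A)R.$$
Then $\mathcal E_R(0)=0$, and $2N\mathcal E_R(\pi)\to E(p_*)$ by (1.2).

For two solutions $u$ and $\tilde u$ on a bounded domain, Green's formula and the error bound for the trapezoidal rule give
$$\int\big(\mathfrak e(\tilde u)-\mathfrak e(u)\big)=\frac12\oint(\tilde u-u)\,\partial_n(\tilde u+u)+\int O(|\tilde u-u|^3).$$
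Apply this to $u_A$ and $u_{A+\eta}$, which differ by at most $4\eta$. The contribution of the arc $r=\epsilon$ vanishes in the limit. The arc $r=R$ contributes $O(\eta/R)$, because $|\partial_rK_A(y)|\le C|y|e^y/r$. Since $B'(A)=2\sin\frac A2$, one obtains, uniformly in $A$,
$$\mathcal E_R(A+\eta)-\mathcal E_R(A)=\eta\Big(\tfrac12\big(F(A)+F(A+\eta)\big)+O(R^{-1})+O(\eta^2R^2)\Big).$$
The function $F$ is continuous by (3.9). Sum over a partition of $[0,\pi]$, let its mesh tend to zero, and then let $R\to\infty$. This gives
$$E(p_*)=2N\int_0^\pi F(A)\,dA.\tag{4.3}$$

It remains to integrate (3.9). In the term containing $H_A$, the integrand is $O((1+s^2)^{-1})$ uniformly in $A$, so the $A$-integration may be done first. The result is
$$\int_0^\infty\Big(\frac{\tanh\frac{\pi s}2\coth\alpha s-\frac N2}{2s^2}-\frac{1-\operatorname{sech}\frac{\pi s}2}{s^2}+\frac12\Big(\frac1{s^2}-\frac\pi{s\sinh\pi s}\Big)\Big)ds=\frac\pi4T_N-2\mathsf G+\frac\pi2\ln2.$$
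Here we used the classical values $\int_0^\infty t^{-2}(1-\operatorname{sech}t)\,dt=4\mathsf G/\pi$ and $\int_0^\infty(t^{-2}-(t\sinh t)^{-1})\,dt=\ln2$. Since $\int_0^\pi\ln(2\cos\frac A4)\,dA=2\mathsf G$, it follows that
$$\int_0^\pi F(A)\,dA=\frac{16\pi}N\int_0^{N/4}\Lambda(z)\,dz+\pi T_N.$$
Together with (4.3), this proves (4.2). $\square$

*Proof of Theorem 2.1.* Formula (2.2) was proved above. Since $C_*$ in Theorem 3.3.1 is real, the two sides of (2.3) differ by an element of $4\pi\mathbb Z$. By Lemma 4.1, this difference is continuous on the connected set $\mathscr P$. By Lemma 4.2, it vanishes at $p_*$. $\square$

*Proof of Theorem 2.2.* Let $\widehat E$ be the right-hand side of (2.4). By (2.1)–(2.3),
$$\partial_{\varphi_j}\widehat E=-8d_j,\qquad\partial_b\widehat E=2\pi c.$$
By Lemma 4.1, $E-\widehat E$ is continuous and has non-positive upper Dini derivatives at every point and in every direction. It is therefore non-increasing along each segment of $\mathscr P$ in both directions, and so it is constant.

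To evaluate the constant at $p_*$, use the finite sum
$$\sum_{m=1}^{N-1}\sinh^2\Big(\Big(1-\frac{2m}N\Big)t\Big)=\sinh t\cosh t\coth\frac{2t}N-\sinh^2t-\frac N2$$
and the classical value $\int_0^\infty t^{-2}\tanh^2t\,dt=14\zeta(3)/\pi^2$. They give
$$\sum_{j<m}W(\varphi_m-\varphi_j)=\frac N2\sum_{m=1}^{N-1}W\Big(\frac{2\pi m}N\Big)=2\pi N\,T_N+\frac{14\zeta(3)}\pi N(N-2).$$
Hence $\widehat E(p_*)=E(p_*)$ by (4.2). $\square$

## Appendix A: Proofs of Propositions 1.2.1–1.2.3

*Proof of Proposition 1.2.1.* To obtain an element of $\mathscr A(p)$, take $u=2\pi(j-1)+K(r(\varphi-\varphi_j))$ for large $r$ and $\varphi$ near $\varphi_j$, and join these pieces to the vacua by fixed angular cut-offs.

For any $u\in\mathscr A(p)$ and almost every $r>1$,
$$\int_0^{2\pi}4\sin^2\frac u2\;r\,d\varphi\le16N+\int_0^{2\pi}\Big(\frac{u_\varphi}r-2\Big|\sin\frac u2\Big|\Big)^2r\,d\varphi.$$
With $\mathcal D=\mathcal D(u)$ and $R\ge1$, the Cauchy–Schwarz inequality therefore gives
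$$\int_R^\infty\!\!\int_0^{2\pi}|\partial_rB(u)|\,d\varphi\,dr\le(2\mathcal D)^{1/2}\Big(\frac{16N}R+\frac{2\mathcal D}{R^2}\Big)^{1/2}.\tag{A.1}$$
This bounds the $L^1(0,2\pi)$-distance between $B(u(R,\cdot))$ and the limiting step function.

Let $\bar u(r):=\int_0^{2\pi}u\,d\varphi$. Since $B(t)-4t/\pi$ is bounded, (A.1) with $R=2+\mathcal D$ shows that $|\bar u(R)|\le C$, locally uniformly in $p$. Also $|\bar u(1)-\bar u(R)|\le C(\mathcal D\ln R)^{1/2}$. Thus the linear term in $\mathcal E$ is $o(\mathcal D)$ as $\mathcal D\to\infty$, and an upper bound for $\mathcal E$ bounds both $\mathcal D$ and $\bar u(1)$.

The functions $v_n$ are consequently bounded in $H^1$ on every disc, and a subsequence converges weakly. The functional $\mathcal D$ is weakly lower semicontinuous, and the traces on circles converge strongly. In particular, the $O(R^{-1/2})$ bound on the distance to the step function passes to the limit, which gives condition (b). $\square$

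*Proof of Proposition 1.2.2.* The proof has three steps.

**(i) Location of the walls.** For $r\ge2$, the $L^2$-norm of $\nabla u$ on unit discs is uniformly bounded, and $|\Delta u|\le1$. Hence all derivatives of $u$ of positive order are bounded there. The functions $u_r$ and $u_\varphi/r-2|\sin\frac u2|$ are then Lipschitz and square integrable, so they tend to zero uniformly as $r\to\infty$.

For large $r$, the function $u(r,\cdot)$ therefore crosses each level $(2j-1)\pi$ only upwards, and hence exactly once. By condition (b), the crossing angle tends to $\varphi_j$. In the co-ordinates of (1.3), the crossings form a curve $\Gamma_j$ given by $y=h(x)$, with $h'\to0$. Any limit of translates of $u-2\pi(j-1)$ along $\Gamma_j$ satisfies $u_x=0$, $u_y=2|\sin\frac u2|$ and $u(0,0)=\pi$. It therefore equals $K(y)$.

**(ii) Decay away from the walls.** If $r$ is large and $|\sin\frac u2|\ge\frac12$, then $u_\varphi/r\ge\frac12$, so one of the curves $\Gamma_m$ lies within distance $2\pi$. At points between $\Gamma_j$ and $\Gamma_{j+1}$ that are farther than this from the curves, $w:=u-2\pi j$ thus satisfies $|w|<\frac\pi3$ and $\Delta w=qw$ with $q\ge\frac12$. Compare $\pm w$, on discs, with multiples of a translate of $\cosh\frac x2+\cosh\frac y2$. It follows that $w$ and its derivatives decay exponentially with the distance from the curves.

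This proves the first assertion. Moreover, for small $\kappa$, on the segments $I_x=\{|y|\le\kappa x\}$,
$$\sup_{I_x}|\cos u-\cos K(y-h)|+\|u_y-K'(y-h)\|_{L^2(I_x)}+\|u_x\|_{L^2(I_x)}\to0.\tag{A.2}$$

**(iii) Convergence of the offset.** By (1.1), $\partial_x(u_xu_y)=\partial_y(\frac12u_x^2-\frac12u_y^2-\cos u)$. Hence $\int_{I_x}u_xu_y\,dy$ has an exponentially small derivative. It tends to zero by (A.2), so it is itself $O(e^{-\delta x})$.

Now let $w:=\chi(y/\kappa x)\,u_x$, where $\chi$ is smooth, is supported in $(-1,1)$, and equals $1$ on $[-\frac12,\frac12]$. Put $f(x):=\int w^2dy$. Then $\Delta w=w\cos u+O(e^{-\delta x})$, and
$$\tfrac12f''\ge\int(w_y^2+w^2\cos u)\,dy-O(e^{-\delta x}).$$
The operator $-\partial_y^2+\cos K=-\partial_y^2+1-2\operatorname{sech}^2y$ has spectrum $\{0\}\cup[1,\infty)$, and its kernel is spanned by $K'$. By (A.2) and the preceding paragraph,
$$\int wK'(y-h)\,dy=o(f^{1/2})+O(e^{-\delta x}).$$
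It follows that $f''\ge f-O(e^{-\delta x})$ for large $x$. Since $f$ is bounded, the maximum principle gives $f=O(e^{-\delta x})$.

Interior estimates and step (ii) now give $u_x=O(e^{-\delta x})$ for $|y|\le\kappa x$. Hence $h'=-u_x/u_y$ is integrable, and $h$ has a limit $d_j$. Integration along horizontal half-lines proves (1.3), and interior estimates give its differentiated form. $\square$

*Proof of Proposition 1.2.3.* A minimiser exists by Proposition 1.2.1. Under variations supported in a disc $r<R$, the functional $\mathcal E$ differs by a constant from $\int_{r<R}(\frac12|\nabla v|^2+1-\cos u)$. The minimiser is therefore a vortex.

Let $u$ and $\tilde u$ be vortices with the same data, and set $w_s:=\tilde u(r,\varphi+s)-u(r,\varphi)$ for $s\geq0$. This is a bounded, single-valued $C^1$ function on $\mathbb R^2$, and $\Delta w_s=q_sw_s$ with $|q_s|\le1$. It is non-negative for large $s$. Let $s_*\geq0$ be the least number such that $w_s\ge0$ for all $s\ge s_*$.

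Suppose that $s_*>0$, and put $\epsilon:=s_*/4$. By Proposition 1.2.2, there is an $R$ such that, for $r\ge R$ and all $j$,
$$u\le2\pi j+\tfrac\pi3\ \text{ if }\varphi\le\varphi_{j+1}-\epsilon,\qquad\tilde u\ge2\pi j-\tfrac\pi3\ \text{ if }\varphi\ge\varphi_j+\epsilon.$$
Suppose that $s\ge s_*/2$ and that $w_s<0$ at a point with $r\ge R$. Choose $j$ with $\varphi_j-\epsilon\le\varphi<\varphi_{j+1}-\epsilon$. Both terms of $w_s$ then lie within $\frac\pi3$ of $2\pi j$, so $q_s\ge\frac12$ at that point.

The function $w_{s_*}$ is not identically zero, because the walls have been rotated. By the strong maximum principle, it is positive. Hence $w_s>0$ on $r\le R$ for $s$ near $s_*$. On the set $\{w_s<0\}$ one then has $q_s\ge\frac12$, and the maximum principle for bounded solutions shows that this set is empty. This contradicts the definition of $s_*$. Thus $s_*=0$, so that $\tilde u\ge u$, and by symmetry $\tilde u=u$. $\square$

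## Appendix B: Proof of Proposition 3.4.1

The function $0$ is a subsolution, the function $\min\{K_A(y),K(x)\}$ is a supersolution, and the boundary values lie between them. The method of sub- and supersolutions, applied on truncated wedges, gives a solution $u_A$ satisfying the first bound in (3.8).

Extend $u_A-\nu\varphi$ by odd reflections to a punctured disc. The extension is bounded and has bounded Laplacian, so it is $C^1$ at the origin. It vanishes there because it vanishes on the faces.

For the other two bounds, put $T:=\tanh|y|$ and $Y:=1+4T-T^2$. Then $1\le Y\le4$, and, for $y<0$,
$$-Y''+Y\cos K-\tfrac14Y=3T+(1-T^2)(\tfrac34-4T^2)\ge0.\tag{B.1}$$
This yields a comparison principle: *if $w$ is bounded above, $w\le0$ on the faces, and $\Delta w\ge w\cos K(y)$ wherever $w>0$, then $w\le0$.* Indeed, $z:=w/Y$ satisfies $\Delta z+2(Y'/Y)z_y\ge\frac14z$ wherever $z>0$. The Phragmén–Lindelöf principle applies, with the vertex as an exceptional boundary point.

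If $0\le u'\le u\le K(y)\le\pi$, then $\sin u-\sin u'\ge(u-u')\cos K(y)$. Together with (B.1), this shows that the comparison principle applies to
$$w=K_A(y)-u_A-4Ye^{-x/2N}\qquad\text{and}\qquad w=u_A-u_{A'}-|A-A'|\,Y.$$
For the first of these, the boundary inequality holds because $K_A(y)\le4e^y\le4e^{-x/2N}$ on the face $\varphi=0$. The remaining bounds in (3.8) follow. $\square$

## Appendix C: Proof of Corollary 2.1

Let $\xi:=\beta^2/(1-\beta^2)$ and $\mathsf d:=2a^2+N^2/(8\beta^2)$, and write
$$\mathcal I[g]:=\int_0^\infty\frac{g(t)\sinh((\xi-1)t)}{t\sinh2t\,\sinh\xi t}\,dt,\qquad\mathcal C_1:=e^{-\mathcal I[\sinh^2(t/2)/\cosh t]},\qquad\mathcal C_2:=e^{4\mathcal I[\sinh^2(t/2)]}.$$
Equations (2.12) and (3.1) of [16] read
$$\mathcal F_N=\sqrt{\mathbf Z_N(a)}\;e^{i\pi Na/2\beta}\prod_je^{a\theta_j/\beta}\prod_{j<m}G(\theta_j-\theta_m),\tag{C.1}$$
where $G(\theta)=i\,\mathcal C_1\sinh(\theta/2)\exp\mathcal I[\sinh^2((1-i\theta/\pi)t)/\cosh t]$ and
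$$\sqrt{\mathbf Z_N(a)}=\Big(\frac{\mathcal C_2}{2\mathcal C_1^2}\Big)^{N/4}\Big(\frac{\xi\mathcal C_2}{16}\Big)^{-N^2/8}\Big(\frac{\sqrt\pi M\,\Gamma(\frac32+\frac\xi2)}{\Gamma(\frac\xi2)}\Big)^{\mathsf d}e^{\mathcal K},$$
$$\mathcal K=\int_0^\infty\Big(\frac{\cosh(4\xi at/\beta)\,e^{-(1+\xi)Nt}-1}{4\sinh\xi t\,\sinh((1+\xi)t)\cosh t}+\frac N{4\sinh\xi t}-\mathsf d\,e^{-2t}\Big)\frac{dt}t.$$

We compute the limit of $-8\pi\beta^2\ln|\cdot|$ factor by factor. By dominated convergence, for each of the functions $g$ that occur,
$$\beta^2\mathcal I[g]\to-\frac12\int_0^\infty\frac{g(t)}{t^2\cosh t}\,dt.$$

**(i)** The explicit exponentials in (C.1) contribute $2\pi b\sum_j(\pi-\varphi_j)$.

**(ii)** Each factor $G(\theta_j-\theta_m)/\mathcal C_1$ contributes $W(\varphi_m-\varphi_j)$.

**(iii)** The constants $\mathcal C_1$ and $\mathcal C_2$ combine to $(\mathcal C_1^4/\mathcal C_2)^{N(N-2)/8}$, and $\beta^2\ln(\mathcal C_1^4/\mathcal C_2)\to\int_0^\infty t^{-2}\tanh^2t\,dt$. They contribute $-14\zeta(3)N(N-2)/\pi$. The fixed powers of $2$ and $\xi$ contribute nothing.

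**(iv)** The quantity raised to the power $\mathsf d$ tends to $\frac14$, and $\beta^2\mathsf d=2\operatorname{Re}\ell^2$. Together with $e^{\mathcal K}$, this factor contributes $-8\pi\operatorname{Re}h(\ell)$, again by dominated convergence, where
$$h(z):=-4z^2\ln2+\int_0^\infty\Big(\frac{e^{-4zt}-1}{2t\sinh2t}+\frac zt-2z^2e^{-2t}\Big)\frac{dt}t.$$
Malmstén's formula, in the form
$$\ln\frac{\Gamma(z+\frac12)}{\sqrt{2\pi}}=\int_0^\infty\Big(\frac{e^{-zs}}{2\sinh(s/2)}-\frac1s+ze^{-s}\Big)\frac{ds}s,$$
gives $h'=-4\Lambda$. Since $h(0)=0$, the contribution is $32\pi\operatorname{Re}\int_0^\ell\Lambda(z)\,dz$.

The sum of the four contributions is the right-hand side of (2.4). $\square$

## Appendix D: Literature Survey

**(i)** The determination of connection coefficients from functional equations and their growth is standard in the isomonodromy method [8] and in the ODE/IM correspondence [7]. The closest model for Subsection 1.4 is [17], where such coefficients are attached to the modified sinh-Gordon equation. Boundary value problems for (1.1) in a semi-strip are treated by a Riemann–Hilbert method in [9].

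**(ii)** The case $N=0$ of the conjecture in [16] is the one-point formula of [15], whose classical limit involves the radial Painlevé III solution of [18]. Semiclassical sinh-Gordon form factors on a radial background are studied in [13]. Recent formulae for charged sine-Gordon form factors, with a different normalisation, appear in [12].

**(iii)** The renormalisation at the core follows [2], and the completion of the square in $\mathcal D$ is Bogomolny's [3]. Appendix A uses the sliding method [1] and a Hamiltonian identity of the kind studied in [10]. Exponential convergence along the ends of entire Allen–Cahn solutions is proved in [6].
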